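\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{N_{\mathcal N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{A short proof of Filonov's bound for the Neumann problem,
without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N.~Filonov showed that the Neumann counting function of a bounded convex
planar domain satisfies $\NN(\Om,\la) \ge (2\sqrt3\,j_0^2)^{-1}|\Om|\la$,
where $2\sqrt3\,j_0^2 \approx 20.03$. We deduce the slightly stronger bound
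$\NN(\Om,\la) \ge |\Om|\la/20$ from the Cauchy--Schwarz inequality,
the Plancherel theorem and one integral of a polynomial.
The shape of the domain plays no role in the argument.%
\footnote{Keywords: Neumann eigenvalues, counting function,
P\'olya conjecture, plane waves.}
\end{abstract}

\section{Formulation of the result}

Throughout the paper $\Om\subset\R^2$ is a bounded domain of area $|\Om|$
for which the embedding $W_2^1(\Om)\subset L_2(\Om)$ is compact.
Bounded Lipschitz domains, and in particular all bounded convex domains,
have this property. The Neumann problem
$$
-\Delta v = \mu v \ \ \text{in } \Om, \qquad
\frac{\partial v}{\partial\nu} = 0 \ \ \text{on } \partial\Om
$$
is defined by the quadratic form $\int_\Om|\nabla v|^2dx$ on $W_2^1(\Om)$.
We write $0=\mu_1<\mu_2\le\mu_3\le\dots$ for its eigenvalues, repeated
according to multiplicity, and put
$$
\NN(\Om,\la) = \#\{k : \mu_k\le\la\}.
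$$
According to P\'olya's conjecture \cite{P1}, this function never falls below
its Weyl term:
\begin{equation}
\label{polya}
\NN(\Om,\la) \ge \frac{|\Om|\la}{4\pi}, \qquad \la\ge0 .
\end{equation}
The following results form the background of this note:
\begin{itemize}
\item in 1961 and 1966, P\'olya \cite{P2} and Kellner \cite{Ke} established
\eqref{polya} for domains that tile the plane;
\item in 1992, Kr\"oger \cite{Kr} used plane waves to obtain
$\NN(\Om,\la)\ge|\Om|\la/(8\pi)$ for general domains;
\item in 2022, Filonov, Levitin, Polterovich and Sher \cite{FLPS} settled
the conjecture for discs and sectors;
\item in 2023, Filonov \cite{F} showed that bounded convex domains satisfy
\begin{equation}
\label{fil}
\NN(\Om,\la) \ge \frac{|\Om|\la}{2\sqrt3\,j_0^2},
\end{equation}
where $j_0=2.4048\ldots$ is the smallest positive zero of the Bessel
function $J_0$;
\item in a preprint of 2026, Tang and Wang \cite{TW} obtained \eqref{polya}
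for all simply connected Lipschitz domains. This contains \eqref{fil}, but
the proof, which counts the eigenphases of a unitary transport along the
boundary, is far longer than that of \cite{F}.
\end{itemize}

Our aim is a simple proof of \eqref{fil}. We obtain it in the following form.

\begin{theorem}
\label{main}
For every domain $\Om\subset\R^2$ as above, convex or not, and every
$\la\ge0$,
\begin{equation}
\label{twenty}
\NN(\Om,\la) \ge \frac{|\Om|\la}{20}.
\end{equation}
\end{theorem}

This implies \eqref{fil}, because
$$
2\sqrt3\,j_0^2 > 2\cdot1.732\cdot2.404^2 > 20 .
$$

The proof in \cite{F} has three ingredients: an integral inequality for Bessel
functions, an estimate of Rayleigh quotients on the intersections of discs with
a convex set, and an averaging over the shifts of the densest disc packing.
None of them is needed here. We evaluate the Neumann form on pairs of plane
waves and apply the Cauchy--Schwarz inequality once. This step is due to
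Ji \cite{Ji}, and we reprove it in \S\ref{sproof}. What we add is the
observation that, if the frequencies fill the disc $|\xi|^2<7\la/10$, then the
Plancherel theorem and Lemma \ref{lens} finish the proof for all $\Om$ and
$\la$ at once.

\begin{rem}
Letting $\la\uparrow\mu_{l+1}$ in \eqref{twenty}, we get
$\mu_{l+1}\le 20\,l/|\Om|$ for all $l\ge1$. The corresponding constants of
Kr\"oger, Filonov and P\'olya are $8\pi\approx25.13$,
$2\sqrt3\,j_0^2\approx20.03$ and $4\pi\approx12.57$.
\end{rem}

\section{Lemma}

Let $B$ be the open unit disc centred at the origin.

\begin{lemma}
\label{lens}
For every $h\in\R^2$,
$$
I(h) := \int_{B\cap(B-h)}
\Big(\frac{10}7-\eta\cdot(\eta+h)\Big)^2 d\eta \ \le\ 3 .
$$
\end{lemma}

\begin{proof}
If $|h|\ge2$, then $I(h)=0$. Otherwise we rotate the plane so that $h=(2t,0)$,
$0\le t<1$. Put $\eps=3/7$, $\eta=(p-t,q)$ and $w=\sqrt{1-q^2}$. The domain of
integration becomes $|p|<w-t$, and the integrand becomes
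$(\eps+w^2+t^2-p^2)^2$. For $w>t$ we have
\begin{align}
&\int_0^{w-t}(\eps+w^2+t^2-p^2)^2\,dp \nonumber\\
&\qquad= \eps^2(w-t)+\frac43\Big(\eps(w^3-t^3)+t^2w^2(w-t)\Big)
+\frac8{15}(w^5-t^5) \nonumber\\
&\qquad\le \eps^2(1-t)\,w+\frac43\Big(\eps(1-t^3)+t^2(1-t)\Big)w^3
+\frac8{15}\,w^5, \label{slice}
\end{align}
since $t\ge tw\ge0$. The last expression is non-negative for $w\le t$ as well,
so we may integrate it over all $q\in(-1,1)$. The integrals of $w$, $w^3$, $w^5$
are $\pi/2$, $3\pi/8$, $5\pi/16$. Doubling to account for $p<0$, we find
$$
\frac{I(h)}\pi \le \eps^2+\eps+\frac13
- t\,\big(\eps^2-t+(1+\eps)t^2\big).
$$
The quadratic polynomial in brackets is positive, as
$4\eps^2(1+\eps)=360/343>1$. Hence
$I(h)\le\pi(\eps^2+\eps+1/3)=139\pi/147<3$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sproof}

Let $e_\xi(x)=e^{i\xi\cdot x}$ and $F(h)=\int_\Om e^{ih\cdot x}dx$.
For $\la>0$ consider the kernel
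$$
K(\xi,\eta) = \int_\Om\big(\la\,e_\xi\,\overline{e_\eta}
-\nabla e_\xi\cdot\nabla\overline{e_\eta}\big)\,dx
= (\la-\xi\cdot\eta)\,F(\xi-\eta).
$$
Kr\"oger's argument uses only the diagonal of $K$. Superpositions of plane waves
with frequencies on a sphere were used by Safarov \cite{S} to compare the
Dirichlet and Neumann counting functions. The next statement is a case of
\cite[Lemma 2.1]{Ji}, where it is applied, again on a sphere, to prove P\'olya's
conjecture for a finite range of indices in each dimension $d\ge6$. The proof
below is the same projection argument, written without trace class operators.

\begin{lemma}
\label{cs}
If $N=\NN(\Om,\la)$, then
$$
\int_B K(\xi,\xi)\,d\xi \le \sqrt N\,\|K\|_{L_2(B\times B)} .
$$
\end{lemma}

\begin{proof}
Let $\{v_k\}$ be an orthonormal basis of $L_2(\Om)$ formed by eigenfunctions
corresponding to $\{\mu_k\}$, and let $g_k(\xi)=(e_\xi,v_k)_{L_2(\Om)}$.
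We write $\|\cdot\|$ for the norm in $L_2(B)$. The plane waves belong to
$W_2^1(\Om)$, the domain of the Neumann form. Expanding them in the basis
$\{v_k\}$, we therefore get
$$
K(\xi,\eta)=\sum_k(\la-\mu_k)\,g_k(\xi)\,\overline{g_k(\eta)} .
$$
In the same way
$\sum_k(\la+\mu_k)\|g_k\|^2=|\Om|\int_B(\la+|\xi|^2)\,d\xi<\infty$.
So the series for $K$ converges absolutely in $L_2(B\times B)$, and on the
diagonal it converges absolutely in $L_1(B)$.

Let $P$ be the orthogonal projection in $L_2(B)$ onto the span of
$g_1,\dots,g_N$. Its kernel is
$P(\xi,\eta)=\sum_j\varphi_j(\xi)\overline{\varphi_j(\eta)}$, where
$\{\varphi_j\}$ is an orthonormal basis of this span, and so it has norm at
most $\sqrt N$ in $L_2(B\times B)$. For $k\le N$ we have $Pg_k=g_k$. For $k>N$
we have $\la-\mu_k<0$ and $\|Pg_k\|\le\|g_k\|$. Consequently
\begin{align*}
\int_BK(\xi,\xi)\,d\xi
&=\sum_k(\la-\mu_k)\|g_k\|^2 \le \sum_k(\la-\mu_k)\|Pg_k\|^2\\
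&=\int_B\!\int_B K(\xi,\eta)\,\overline{P(\xi,\eta)}\,d\xi\,d\eta
\le \sqrt N\,\|K\|_{L_2(B\times B)} . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\la=0$ is trivial. Neither side of \eqref{twenty} changes when
$(\Om,\la)$ is replaced by $(s\Om,s^{-2}\la)$, so we may take $\la=10/7$. Then
$$
\int_BK(\xi,\xi)\,d\xi
=|\Om|\int_B\Big(\frac{10}7-|\xi|^2\Big)d\xi=\frac{13\pi}{14}\,|\Om| .
$$
The substitution $\xi=\eta+h$, Lemma \ref{lens} and the Plancherel theorem give
$$
\|K\|^2_{L_2(B\times B)}=\int_{\R^2}I(h)\,|F(h)|^2dh
\le3\int_{\R^2}|F(h)|^2dh=12\pi^2|\Om| .
$$
By Lemma \ref{cs},
$$
\NN(\Om,\la)\ge\Big(\frac{13}{14}\Big)^2\,\frac{|\Om|}{12}
=\frac{169}{168}\cdot\frac{|\Om|}{14}
>\frac{|\Om|}{14}=\frac{|\Om|\la}{20}. \qedhere
$$
\end{proof}

\begin{rem}
It is noted in \cite{F} that the packing argument gains nothing over
Kr\"oger's bound in dimensions $d\ge3$. The present argument does give a gain
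for $d=3$. Let $\Om\subset\R^3$, and let $B$ be the unit ball. In \eqref{slice}
the variable $q$ now runs over the unit disc, $w=\sqrt{1-|q|^2}$, and
$\int w^k dq=2\pi/(k+2)$. With $\eps=3/7$ as before, this yields
$$
\frac{I(h)}{|B|}\le\eps^2+\frac45\,\eps+\frac8{35}
-t\Big(\eps^2-\frac45\,t+\frac45(1+\eps)t^2\Big)\le\frac{925}{35^2}.
$$
For $\la=10/7$ we also have $\int_BK(\xi,\xi)\,d\xi=\frac{29}{35}|B||\Om|$.
Lemma \ref{cs}, the Plancherel theorem and scaling now give, for all $\la\ge0$,
$$
\NN(\Om,\la)\ge c\,\frac{|B||\Om|}{(2\pi)^3}\,\la^{3/2},
\qquad c=\frac{841}{925}\Big(\frac7{10}\Big)^{3/2}>0.53 .
$$
Kr\"oger's bound corresponds to $c=2/5$, and P\'olya's conjecture to $c=1$.
\end{rem}

\end{document}
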